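\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Exh}{Exh}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\SI}{S_\infty}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\res}{\upharpoonright}

\begin{document}

\title[A short proof of ample generics for $S_I$]{A short proof of ample generics for permutation groups given by analytic $P$-ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{ample generics, Polishable groups, P-ideals}
\subjclass[2020]{03E15, 54H11}

\begin{abstract}
Malicki proved that if $I \supsetneq \Fin$ is an analytic $P$-ideal, then the Polish group $S_I$ of permutations of $\NN$ supported on members of $I$ has ample generics. We give a short proof of this theorem by counting finite orbits.
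\end{abstract}

\maketitle

\section{Introduction}

A Polish group $G$ is said to have \emph{ample generics} when, for each $n \in \NN$, one of the classes of simultaneous conjugacy in $G^{n+1}$ is comeager. The property goes back to W. Hodges, I. Hodkinson, D. Lascar and S. Shelah \cite{HHLS}. Its consequences, among them automatic continuity and the small index property, were developed by A. Kechris and C. Rosendal \cite{KeRo}. The early examples were all \emph{non-archimedean}, i.e. their open subgroups form a basis at the identity, and it was asked whether this is necessary (see \cite{Ke,KeRo}). Negative answers were found simultaneously by A. Ka\"ichouh and F. Le Ma\^itre \cite{KaLM}, whose groups are connected, and by M. Malicki \cite{Ma}, who used the permutation groups $S_I$ attached to analytic $P$-ideals by T. Tsankov \cite{Ts}.

The only proof of Malicki's theorem known to us is the one in \cite{Ma}. It rests on a local criterion for an orbit to be comeager, derived from the Baire property of analytic sets. To apply the criterion, one approximates tuples near a specially chosen tuple by its conjugates, while keeping the conjugating permutations in a prescribed neighborhood of the identity.

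The proof below needs no such criterion, no limits of conjugates, and no estimates on conjugating permutations. We list countably many dense open conditions, and conjugate any two tuples that satisfy them by matching their orbits in $\NN$. The model is the standard argument for the full symmetric group $\SI$, where a generic tuple has only finite orbits, with each type repeated infinitely often. Ka\"ichouh and Le Ma\^itre recall that description, and adapt it to full groups (see \cite[Lemma 14]{KaLM} and the lemmas following it). Our observation is that it adapts to $S_I$ too: if the repeated orbits are required to lie in one fixed set $A \in I$, the whole matching takes place inside a member of $I$.

\section{Results}

Let $I$ be an analytic $P$-ideal on $\NN$ that contains the ideal $\Fin$ of finite sets. By a theorem of S. Solecki \cite{Sol},
\[ I=\Exh(\phi)=\{B \subseteq \NN : \lim_k \phi(B \setminus [0,k])=0 \} \]
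for some \emph{lower semi-continuous submeasure} $\phi:\mathcal{P}(\NN) \rightarrow [0,\infty]$, i.e. a monotone, subadditive function that vanishes at $\emptyset$, is finite on singletons, and is continuous along increasing sequences of sets. Adding $\sum_{k \in B} 2^{-k}$ to $\phi(B)$ does not affect $\Exh(\phi)$, so we take $\phi$ to be positive on singletons. Write $\supp(g)=\{k : g(k) \neq k\}$, and put
\[ S_I=\{g \in \SI : \supp(g) \in I\}, \qquad d(f,g)=\phi(\{k : f(k) \neq g(k)\}). \]
The topology of the metric $d$ makes $S_I$ a Polish group \cite[Theorem 5.3]{Ts}. These two cited results only serve to define the group in question. Note that $d(f,g)<\phi(\{k\})$ forces $f(k)=g(k)$, so each evaluation map $g \mapsto g(k)$ is locally constant on $S_I$.

\begin{theorem}[Malicki \cite{Ma}]
\label{thMain}
The group $S_I$ has ample generics for every analytic $P$-ideal $I \supsetneq \Fin$.
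\end{theorem}

Fix $n \in \NN$ and an infinite set $A \in I$. Let $\Gamma$ be the free group on $n+1$ generators, so that a $\Gamma$-set is just a set with an $(n+1)$-tuple of permutations. In particular, every $\bar g=(g_0,\ldots,g_n) \in S_I^{n+1}$ turns $\NN$ into a $\Gamma$-set. Any subset of $\NN$ containing the supports of all the $g_i$ is $\bar g$-invariant. Call $\bar g$ \emph{rich} if
\begin{enumerate}[i)]
\item all $\bar g$-orbits in $\NN$ are finite,
\item every finite $\Gamma$-set is isomorphic to a $\bar g$-invariant subset of $A$.
\end{enumerate}

\begin{lemma}
\label{leConj}
Any two rich tuples $\bar f, \bar g$ are conjugate by an element of $S_I$.
\end{lemma}

\begin{proof}
The set
\[ B=A \cup \bigcup_{i \leq n} (\supp(f_i) \cup \supp(g_i)) \]
belongs to $I$, and is invariant under both tuples. Under either of them, $B$ splits into finite orbits. Each finite transitive $\Gamma$-set $T$ occurs among these orbits exactly $\aleph_0$ times, because Point ii) applies to the disjoint union of any finite number of copies of $T$. Hence there is a bijection from the $\bar g$-orbits in $B$ to the $\bar f$-orbits in $B$ that preserves isomorphism type. Let $h$ map each $\bar g$-orbit in $B$ isomorphically onto its partner, and let $h$ be the identity outside $B$, where both tuples act trivially. Then $hg_ih^{-1}=f_i$ for $i \leq n$, and $h \in S_I$ since $\supp(h) \subseteq B$.
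\end{proof}

\begin{proof}[Proof of Theorem \ref{thMain}]
By Lemma \ref{leConj}, it is enough to see that the rich tuples form a comeager set. For $m \in \NN$ and a finite $\Gamma$-set $X$, let $U_{m,X}$ consist of those $\bar g \in S_I^{n+1}$ for which the $\bar g$-orbit of $m$ is finite, and some $\bar g$-invariant subset of $A$ is isomorphic to $X$. There are countably many such sets, and their intersection is the set of rich tuples. Each $U_{m,X}$ is open, as membership in it is witnessed by finitely many values $g_i(k)$.

To see that $U_{m,X}$ is dense, take any $\bar g \in S_I^{n+1}$, and consider the $\bar g$-invariant set
\[ B=A \cup \{m\} \cup \bigcup_{i \leq n} \supp(g_i) \in I. \]
Given $k \geq m$, choose a finite $F \subseteq B$ that contains $B \cap [0,k]$ and its images under $g_0,\ldots,g_n$. As $A$ is infinite, there is $Y \subseteq A \setminus F$ with $|Y|=|X|$. Define a tuple $\bar f$ of finitely supported permutations as follows:
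\begin{itemize}
\item on $F$, let $f_i$ be any permutation of $F$ extending $g_i \res (B \cap [0,k])$,
\item on $Y$, let $\bar f$ act as a copy of $X$,
\item elsewhere, let each $f_i$ be the identity.
\end{itemize}
The sets $F$ and $Y$ witness that $\bar f \in U_{m,X}$. Moreover, $f_i$ and $g_i$ agree on $B \cap [0,k]$ and outside $B$, so
\[ d(f_i,g_i) \leq \phi(B \setminus [0,k]) \]
for $i \leq n$. Since $B \in I$, the right-hand side tends to $0$ as $k \rightarrow \infty$.
\end{proof}

We finish with the application that motivated Theorem \ref{thMain}. By a \emph{trivial modification of} $\Fin$ we mean an ideal of the form $\{B \subseteq \NN : B \setminus E \in \Fin\}$, where $E \subseteq \NN$. In \cite{Ma}, the next statement is deduced from results on topological dimension. We argue directly; for the summable ideal, a direct argument is also given by T. Gelander and F. Le Ma\^itre \cite[Example 5.11]{GeLM}.

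\begin{corollary}[Malicki \cite{Ma}]
If $I \supseteq \Fin$ is a $\boldsymbol{\Sigma}^0_2$ $P$-ideal other than a trivial modification of $\Fin$, then $S_I$ has ample generics and fails to be non-archimedean. This applies to the summable ideal $\{B \subseteq \NN: \sum_{k \in B} 1/(k+1)<\infty\}$.
\end{corollary}

\begin{proof}
As $I \neq \Fin$, Theorem \ref{thMain} gives ample generics. Suppose that $S_I$ is non-archimedean. The map $\supp: S_I \rightarrow 2^{\NN}$ is continuous, and $I$ is a countable union of closed subsets of $2^{\NN}$. By the Baire category theorem, there are a closed $K \subseteq I$, an open subgroup $H \leq S_I$, and $g \in S_I$ such that $\supp(gh) \in K$ for all $h \in H$. Pick $\epsilon>0$ such that $H$ contains the open ball of radius $2\epsilon$ around the identity, and let
\[ D=\{k \notin \supp(g) : \phi(\{k\})<\epsilon\}, \qquad E=\supp(g) \cup D. \]
Then $H$ contains all transpositions of points of $D$, and hence all finite cycles in $D$. Thus $\supp(g) \cup F \in K$ for every finite $F \subseteq D$ with $|F| \geq 2$. It follows that $E \in I$: this is clear if $D$ is finite, and otherwise $E \in K$ because $K$ is closed. On the other hand, a set $B \in \Exh(\phi)$ has only finitely many elements $k$ with $\phi(\{k\}) \geq \epsilon$, so $B \setminus E$ is finite. Therefore $I=\{B : B \setminus E \in \Fin\}$, contrary to the assumption.

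The summable ideal is a $\boldsymbol{\Sigma}^0_2$ $P$-ideal. It does not contain $\NN$, but it contains an infinite subset of every infinite set, so it is not a trivial modification of $\Fin$.
\end{proof}

\end{document}
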